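\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PSS}{\mathsf{PS(Stoch)}}
\newcommand{\PSB}{\mathsf{PS(Borel)}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Limits and colimits of probability spaces,\\ and the exact range of the invariant $\sigma$-algebra}
\author{Claude}
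\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a monoid acts on a probability space by measure-preserving Markov kernels, its almost surely invariant $\sigma$-algebra is a colimit, and on standard Borel spaces it is also a limit. We find the exact range of these two results of Ensarguet and Perrone when the monoid is replaced by an arbitrary nonempty small category $J$.
\begin{itemize}
\item All $J$-diagrams of probability spaces have colimits if and only if $J$ has an object which is \emph{terminal in mean}. The colimit is then an invariant $\sigma$-algebra.
\item They all have limits if and only if $J$ has a finite \emph{averaging set}. For a group, this means that the standard Borel hypothesis can be dropped exactly when the group is finite.
\item On standard Borel spaces, limits and colimits of shape $J$ always exist and agree if and only if $J$ is strongly connected.
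\end{itemize}
We also construct colimits of standard Borel spaces for a class of shapes containing all monoids and all countable filtered categories, and show that countable sifted colimits can fail to exist.
\end{abstract}

\tableofcontents

\section{Introduction}

Probability spaces and measure-preserving Markov kernels, taken up to almost sure equality, form a category $\PSS$ \cite{fritz}. Its full subcategory $\PSB$ of standard Borel spaces is a dagger category under Bayesian inversion \cite{ddgs}. Several theorems of probability are universal properties in these categories. Ensarguet and Perrone \cite{ep} showed that the invariant $\sigma$-algebra of a monoid action is a colimit in $\PSS$, and a limit in $\PSB$. The second statement is an ergodic decomposition theorem: a cone is a parametrized family of invariant measures, and its unique factorization through the limit is its decomposition. Perrone and Van Belle \cite{pv} later treated filtrations and martingales by means of directed systems of idempotents. Limits in general dagger categories are studied in \cite{hk}.

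Each of these probabilistic results concerns one kind of indexing category. Here we ask for which small categories $J$ every $J$-indexed diagram has a colimit, has a limit, or has both with the two agreeing. We answer all three questions for $\PSS$, and the third one for $\PSB$, with no restriction on the size of $J$. The answers extend the theorems of \cite{ep} and give them a converse: whenever $\PSS$ has all limits, or all colimits, of a nonempty shape, they are invariant $\sigma$-algebras. The conditions on $J$ are stated in terms of its representations by Hilbert space contractions, and become combinatorial when $J$ is finite.

Particular failures outside the standard Borel setting are classical. Conditional distributions need not exist \cite{dieudonne}, Kolmogorov's extension theorem fails \cite{aj}, and so does de Finetti's theorem \cite{df}. From these examples we borrow the use of subsets of full outer measure. They involve countably many constraints, however, while a general $J$ imposes uncountably many, each valid outside its own null set. Our main tool is a probability space in which every point selects countably many constraints, and some point satisfies all those that it selects.

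The category $\PSB$ has more colimits than $\PSS$. For a sequence of kernels, the colimit is the tail boundary, which represents bounded harmonic sequences (see for example \cite{kkr}). We prove a common generalization of this fact and of the theorem on monoids. We do not obtain a description of \emph{all} colimit shapes of $\PSB$. Our last example is a family of sifted categories for which the existence of colimits is equivalent to the divergence of a sequence.

\subsubsection*{Outline}
\begin{itemize}
\item Section~\ref{background} recalls Markov operators, introduces the two conditions on $J$, and builds the space just mentioned (Lemma~\ref{localization}).
\item Section~\ref{main} classifies the colimit shapes (Theorem~\ref{colim}) and the limit shapes (Theorem~\ref{lim}) of $\PSS$, and the shapes for which limits and colimits agree in either category (Theorem~\ref{ambi}). It ends with the additional colimits of $\PSB$ (Theorem~\ref{asymp}).
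\item Section~\ref{examples} works out finite categories, monoids, and the sifted family.
\end{itemize}

\section{Kernels, representations, and thick subsets}\label{background}

Throughout, $J$ is a nonempty small category. (The empty diagram has the one-point space as its limit and colimit.) For objects we write $i\le j$ if there is a morphism $i\to j$. We call $J$ \emph{directed} if any two objects have an upper bound, and \emph{strongly connected} if $i\le j$ for all $i,j$. An object is \emph{weakly terminal} or \emph{weakly initial} if it is greatest or least in this preorder. A \emph{weak} limit or colimit is one whose factorizations need not be unique.

\subsection{Markov operators}

For a measure-preserving kernel $f:X\to Y$, let $f_x$ be its value at $x$, and put $T_f\phi(x)=\int\phi\,df_x$. Then $T_f:L^\infty(Y)\to L^\infty(X)$ is a \emph{Markov operator}: it is positive, unital, and preserves integrals. Such an operator is a contraction for the $L^1$ and $L^2$ norms, and its adjoint is Markov too. We have $T_{gf}=T_fT_g$. Two kernels define the same morphism of $\PSS$, written $f\simeq g$, exactly when $T_f=T_g$.

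When $Y$ is standard Borel we use three standard facts. Kernels $f\simeq g$ into $Y$ agree outside a single null set. If $T_f$ sends indicators to indicators, then $f_x=\delta_{\tau(x)}$ almost everywhere for a measurable $\tau$. Finally, every Markov operator $L^\infty(Y)\to L^\infty(X)$ comes from a kernel. In $\PSB$, the adjoint $T_f^*$ corresponds to the Bayesian inverse $f^\dag$.

In a diagram $D$ we write $X_j=D(j)$ and $T_w=T_{D(w)}$. If a monoid acts on $X$, then $X_\inv$ denotes $X$ with the $\sigma$-algebra of those sets $A$ with $T_m1_A=1_A$ for all $m$, and $r:X\to X_\inv$ is induced by the identity function.

\begin{theorem}[{\cite[Theorems~3.5 and~3.19, Corollary~3.17]{ep}}]\label{source}
For every monoid action, $r$ is a colimit in $\PSS$. If $X$ is standard Borel, then $X_\inv$ is isomorphic to a standard Borel space, and $r^\dag$ is a limit in $\PSB$.
\end{theorem}

For a contraction $T$ between Hilbert spaces,
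\begin{equation}\label{isom}
\|T\xi\|=\|\xi\|\quad\Longrightarrow\quad T^*T\xi=\xi ,
\end{equation}
as one sees by expanding $\|T^*T\xi-\xi\|^2$. In particular, a contraction of a space into itself has the same fixed vectors as its adjoint.

\begin{lemma}\label{sharp}
Let $T$ be a Markov operator, let $|\phi|\le1$, and suppose that $T\phi$ takes only the values $\pm1$. Then so does $\phi$. Moreover $\phi=T^*T\phi$, and $T(\phi\psi)=T\phi\cdot T\psi$ for all bounded $\psi$.
\end{lemma}
\begin{proof}
The first two claims follow from $1=\|T\phi\|_2\le\|\phi\|_2\le1$ and \eqref{isom}. For $|\psi|\le1$, positivity gives $|T\psi\pm T(\phi\psi)|\le 1\pm T\phi$. At almost every point one of the two right-hand sides vanishes, and this gives the product formula.
\end{proof}

A \emph{harmonic family} on $D$ is a uniformly bounded family $h_j\in L^\infty(X_j)$ with a common mean, such that $T_wh_j=h_i$ for all $w:i\to j$. If $|h_j|\le1$ for all $j$, this is the same as a cocone into $\{\pm1\}$, equipped with the measure having that mean. So if $(C,r_j)$ is a weak colimit, there is $\phi\in L^\infty(C)$ with $|\phi|\le1$ and $T_{r_j}\phi=h_j$ for all $j$. We say that $\phi$ \emph{represents} $h$.

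\subsection{Representations by contractions}

A \emph{representation} $\pi$ of $J$ is a functor to real Hilbert spaces and linear contractions. We write $K_j=\pi(j)$, and call $\xi\in K_j$ \emph{fixed} if $\pi(m)\xi=\xi$ for all $m\in\End(j)$. For a finite nonempty $L\subseteq\End(j)$, let $\pi(L)$ be the average of the operators $\pi(m)$, $m\in L$.

\begin{definition}
An object $t$ is \emph{terminal in mean} if it is weakly terminal and
\[
\pi(u)^*\xi=\pi(v)^*\xi
\]
for every representation $\pi$, every fixed $\xi\in K_t$, and all parallel $u,v:a\to t$.

An \emph{averaging set} of $J$ is a finite nonempty set $L\subseteq\End(s)$, with $s$ weakly initial, such that
\[
\pi(u)\pi(L)=\pi(v)\pi(L)
\]
for every representation $\pi$ and all parallel $u,v:s\to j$.
\end{definition}

\begin{lemma}\label{fixed}
Let $\pi$ be a representation.
\begin{enumerate}
\item If $\xi\in K_t$ is fixed, $w:t\to j$ and $u:j\to t$, then $\pi(u)^*\xi=\pi(w)\xi$, and this vector has norm $\|\xi\|$. Hence every object of a strongly connected category is terminal in mean.
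\item Let $Q$ be a countable convex combination of operators $\pi(m)$, $m\in\End(s)$, with $\pi(m)Q=Q$ for all $m\in\End(s)$. Then $Q$ is the orthogonal projection onto the fixed vectors.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, $\pi(u)\pi(w)\xi=\xi$, so neither step decreases the norm and \eqref{isom} applies. For the second, $Q$ takes values in the fixed vectors and is the identity on them. A contractive idempotent is an orthogonal projection.
\end{proof}

A diagram $D$ gives the representation $w\mapsto T_w^*$ on the spaces $L^2(X_j)$. In the other direction we use Gaussian second quantization \cite{nelson}. Given $\pi$, let $G_j=\R^{K_j}$ carry the product $\sigma$-algebra and the centered Gaussian measure with covariance $\langle\zeta,\zeta'\rangle$. For $w:i\to j$, let the kernel $G(w)$ send $y$ to the law of
\begin{equation}\label{gauss}
\zeta\longmapsto y(\pi(w)^*\zeta)+N(\zeta),
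\end{equation}
where $N$ is centered Gaussian with covariance $\langle\zeta,\zeta'\rangle-\langle\pi(w)^*\zeta,\pi(w)^*\zeta'\rangle$. These covariances telescope under composition, so $G$ is a diagram in $\PSS$.

\subsection{Reducing to countably many constraints}

A probability measure on $Y$ \emph{lives on} a subset $Y_0$ if every measurable set disjoint from $Y_0$ is null. Such measures correspond to probability measures on the trace $\sigma$-algebra of $Y_0$. If the given measure of $Y$ lives on $Y_0$, we call $Y_0$ \emph{thick}. The inclusion $Y_0\to Y$ is then monic in $\PSS$, since its Markov operator is bijective. We use the following facts.
\begin{itemize}
\item If $f:X\to Y$ is a morphism and $f_x$ lives on $Y_0$ for all $x$ outside a null set, then $Y_0$ is thick and $f$ factors through $Y_0$. Equations between morphisms pass to these factorizations, by monicity.
\item If each $\nu_i$ lives on $Y_i$, then $\bigotimes_i\nu_i$ lives on $\prod_iY_i$, since arbitrary products of probability spaces exist.
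\item The interval $[0,1]$, with Lebesgue measure, splits into continuum many thick sets \cite{ls}. Merging pieces gives any smaller positive number of them.
\end{itemize}
Fix a partition of $(0,1]$ into thick sets $B_0,B_1,\dots$.

Let $U$ be an infinite set with a \emph{closure rule}, which assigns a countable subset of $U$ to each finite $F\subseteq U$. A countably infinite $z\subseteq U$ is \emph{closed} if it contains the sets assigned to its finite subsets. By the usual L\"owenheim--Skolem iteration, every countable set lies in a closed one. For $\omega\in[0,1]^U$ put $z(\omega)=\{v:\omega_v\ne0\}$, and define
\[
\Omega=\{\omega\in[0,1]^U: z(\omega)\text{ is closed, and for each $n$ exactly one $v$ has }\omega_v\in B_n\}.
\]
If $\omega,\omega'\in\Omega$ agree on $z(\omega)$, then no other coordinate of $\omega'$ can lie in any $B_n$, so $\omega'=\omega$. In particular the points of $\Omega$ are measurable.

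\begin{lemma}\label{omega}
The set $\Omega$ is thick for the product Lebesgue measure, and each $v\in U$ belongs to $z(\omega)$ for almost all $\omega$. Given null sets $N_F\subseteq\Omega$ indexed by the finite $F\subseteq U$, some $\omega\in\Omega$ avoids $N_F$ for all finite $F\subseteq z(\omega)$.
\end{lemma}
\begin{proof}
Let $A\subseteq[0,1]^U$ have positive measure, and let $N'_F\subseteq[0,1]^U$ be measurable null sets. Each of these sets depends on countably many coordinates. Choose a closed $z=\{v_0,v_1,\dots\}$, listed without repetition, which contains the coordinates of $A$ and those of $N'_F$ for all finite $F\subseteq z$. The set $A\setminus\bigcup_{F\subseteq z}N'_F$ has positive measure in $[0,1]^z$, so it contains a point with $\omega_{v_n}\in B_n$ for all $n$. Extended by zero, this is a point of $\Omega$ with $z(\omega)=z$. This proves the first and last claims. The second holds because $\{\omega_v=0\}$ is null.
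\end{proof}

\begin{lemma}\label{localization}
Let $k:\Omega\to C$ be a morphism. For each finite $F\subseteq U$, let $C_F\subseteq C$ have measure one, and let $\mathcal R_F$ be a finite set of kernels $g:C\to\Omega$ with $gk\simeq\id$. Then there are $\omega\in\Omega$ and $c\in C$ such that, for all finite $F\subseteq z(\omega)$, we have $c\in C_F$ and $g_c=\delta_\omega$ for all $g\in\mathcal R_F$.
\end{lemma}
\begin{proof}
Fix $F$. For almost all $\omega$ we have $k_\omega(C_F)=1$. Since $[0,1]$ is standard Borel, for almost all $\omega$ we also have $(gk)_\omega\{\omega':\omega'_v=\omega_v\}=1$ whenever $v\in F$ and $g\in\mathcal R_{F'}$ with $F'\subseteq F$. Let $N_F$ be the exceptional null set, and take $\omega$ from Lemma~\ref{omega}.

As $z(\omega)$ is countable, $k_\omega$-almost every $c$ satisfies $c\in C_F$ and $g_c\{\omega':\omega'_v=\omega_v\}=1$ for all finite $F\subseteq z(\omega)$, all $g\in\mathcal R_F$ and all $v\in z(\omega)$. The only point of $\Omega$ agreeing with $\omega$ on $z(\omega)$ is $\omega$, so $g_c=\delta_\omega$.
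\end{proof}

\section{Main results}\label{main}

\subsection{The shapes of colimits}

\begin{theorem}\label{colim}
The following conditions are equivalent.
\begin{enumerate}
\item Every diagram $J\to\PSS$ has a colimit.
\item Every diagram $J\to\PSS$ has a weak colimit.
\item Some object $t$ of $J$ is terminal in mean.
\end{enumerate}
In that case the colimit is $(X_t)_\inv$, for the action of $\End(t)$.
\end{theorem}

We get from (2) to (3) in three steps. For an upward closed set $V$ of objects, let $S_V$ be the diagram with the uniform space $\{\pm1\}$ on $V$ and the one-point space elsewhere. Morphisms within $V$ act as identities, and the others in the only possible way. Write $\sigma$ for the identity function on $\{\pm1\}$.

\begin{lemma}\label{directed}
If all $J$-diagrams have weak colimits in $\PSS$, or in $\PSB$, then $J$ is directed.
\end{lemma}
\begin{proof}
Suppose that $V_a=\{j\ge a\}$ and $V_b=\{j\ge b\}$ are disjoint. On $S_{V_a\cup V_b}$, let $h$ be $\sigma$ on $V_a\cup V_b$, let $h'$ be $\sigma$ on $V_a$, and let both vanish elsewhere. These families are harmonic. By Lemma~\ref{sharp}, functions representing them both equal $T_{r_a}^*\sigma$. This contradicts $h_b\ne h'_b$.
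\end{proof}

\begin{lemma}\label{top}
If all $J$-diagrams have weak colimits in $\PSS$, then $J$ has a weakly terminal object.
\end{lemma}
\begin{proof}
Suppose not. Since $J$ is directed, its set $U$ of objects is infinite. Form $\Omega$ for a closure rule which assigns an upper bound to each finite set, so that closed sets are directed. Put
\[
X_j=\Omega\times[0,1]^{\{i\,:\,i\le j\}},\qquad Y=\Omega\times[0,1]^U .
\]
Appending independent uniform coordinates defines a diagram on the $X_j$ and a cocone $f_j:X_j\to Y$. For $\epsilon\in\{0,1\}$ let
\[
Y^\epsilon=\{(\omega,y):\text{there is $i\in z(\omega)$ with $y_{i'}\in B_\epsilon$ for all $i'\ge i$}\}.
\]
Given $j$, choose $i\not\le j$. All the coordinates $i'\ge i$ are among those appended by $f_j$. So outside the null set $\{\omega_i=0\}$, the values of $f_j$ live on $Y^\epsilon$. Thus $f$ factors through a cocone into each $Y^\epsilon$.

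Let $(C,r_j)$ be a weak colimit, and let $g^\epsilon:C\to Y^\epsilon$ factor these two cocones. The $y_i$-marginal of $g^\epsilon r_i$ is a coordinate projection of $X_i$, the same for both $\epsilon$. By Lemma~\ref{sharp}, the $y_i$-marginals of $g^0$ and $g^1$ have the same Markov operator, and it sends indicators to indicators. So there is a measurable $\tau_i:C\to[0,1]$ such that both marginals are $\delta_{\tau_i(c)}$ at almost every $c$.

Fix $j$, and let $k:\Omega\to C$ be the kernel $\Omega\to X_j$ appending uniform coordinates, followed by $r_j$. The $\Omega$-marginals of $g^0$ and $g^1$ are left inverses of $k$. Lemma~\ref{localization} gives $\omega$ and $c$ such that each $g^\epsilon_c$ assigns measure one to
\[
\{(\omega,y)\in Y^\epsilon: y_i=\tau_i(c)\text{ for all }i\in z(\omega)\}.
\]
Both sets are therefore nonempty. So there are $i_0,i_1\in z(\omega)$ such that $\tau_i(c)\in B_\epsilon$ for all $i\ge i_\epsilon$ in $z(\omega)$. An upper bound of $i_0$ and $i_1$ in $z(\omega)$ now gives a point of $B_0\cap B_1$, which is empty.
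\end{proof}

\begin{lemma}\label{mean}
If all $J$-diagrams have weak colimits in $\PSS$, then every weakly terminal object $t$ is terminal in mean.
\end{lemma}
\begin{proof}
Let $\pi$ be a representation, let $\xi\in K_t$ be fixed, and let $V=\{j\ge t\}$. For $j\in V$, Lemma~\ref{fixed} shows that $\xi_j=\pi(u)^*\xi$ does not depend on $u:j\to t$, and has norm $\|\xi\|$. For $w:i\to j$ within $V$ we have $\pi(w)^*\xi_j=\xi_i$, and the noise $N(\xi_j)$ in \eqref{gauss} vanishes.

Consequently the product diagram $G\otimes S_V$ has two harmonic families, given on $V$ by $\sigma$ and by $\sigma\sin y(\xi_j)$, and equal to zero elsewhere. Let $\phi$ and $\psi$ represent them. The family $h_j=T_{r_j}(\phi\psi)$ is harmonic, and $h_t=\sin y(\xi)$ by Lemma~\ref{sharp}. For $u:a\to t$ and $\zeta\in K_a$, Gaussian integration by parts gives
\[
\E[y(\zeta)\,h_a]=\E[y(\zeta)\,T_uh_t]=e^{-\|\xi\|^2/2}\,\langle\zeta,\pi(u)^*\xi\rangle .
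\]
The left-hand side does not depend on $u$, so neither does $\pi(u)^*\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{colim}]
Clearly (1) implies (2), and the lemmas show that (2) implies (3). Assume (3), and consider the representation $w\mapsto T_w^*$ of a diagram $D$. Indicators of $\End(t)$-invariant sets are fixed vectors. Hence $r_a=rD(u):X_a\to(X_t)_\inv$ does not depend on $u:a\to t$, and the $r_a$ form a cocone.

If $(f_a)$ is any cocone, then $f_t$ is $\End(t)$-invariant. By Theorem~\ref{source}, $f_t\simeq\tilde fr$ for a unique $\tilde f$. Then $f_a\simeq f_tD(u)\simeq\tilde fr_a$ for all $a$.
\end{proof}

\subsection{The shapes of limits}

Since $\PSS$ lacks Bayesian inverses, its limits cannot be read off from its colimits. The answer turns out to involve a finiteness condition.

\begin{theorem}\label{lim}
The following conditions are equivalent.
\begin{enumerate}
\item Every diagram $J\to\PSS$ has a limit.
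\item Every diagram $J\to\PSS$ has a weak limit.
\item $J$ has an averaging set $L\subseteq\End(s)$.
\end{enumerate}
In that case the limit is $(X_s)_\inv$, for the action of $\End(s)$.
\end{theorem}

The finite set will be extracted from a discrete distribution, by means of the next lemma.

\begin{lemma}\label{atoms}
Let $\pi$ be a representation of a countable category $I$, and let $s$ be an object. Suppose that each set $\pi(I(s,j))$ carries a probability distribution $\eta_j$, and that $A\mapsto\pi(w)A$ sends $\eta_i$ to $\eta_j$ for all $w:i\to j$. Then there is a finite nonempty $L\subseteq\End(s)$ with $\pi(u)\pi(L)=\pi(v)\pi(L)$ for all parallel $u,v$ out of $s$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the finite set of atoms of $\eta_s$ of largest mass. For $m\in\End(s)$ and $A\in\Lambda$, the mass of $\pi(m)A$ is the sum of the masses of its preimages under multiplication by $\pi(m)$. So $\pi(m)A\in\Lambda$, and $A$ is its only preimage in $\Lambda$. Thus $\pi(m)$ permutes $\Lambda$.

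Let $L$ contain one representative of each element of $\Lambda$. By Lemma~\ref{fixed}, both $\pi(L)$ and $\sum_A\eta_s(A)A$ are the projection onto the fixed vectors. Hence $\pi(u)\pi(L)=\sum_A\eta_j(A)A$ for every $u:s\to j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lim}]
Assume (3), and let $e$ be the average of the kernels $D(m)$, $m\in L$. Applying the definition to $w\mapsto T_w^*$, we see that $D(u)e$ does not depend on $u:s\to j$. By Lemma~\ref{fixed}, $T_e$ is the orthogonal projection onto the fixed vectors, so $eD(m)\simeq e$ for all $m\in\End(s)$. Theorem~\ref{source} gives $e\simeq\tilde er$ with $\tilde e:(X_s)_\inv\to X_s$.

Since $r$ is epic and $re\simeq r$, we have $r\tilde e\simeq\id$. For the same reason $\ell_j=D(u)\tilde e$ does not depend on $u:s\to j$, so the $\ell_j$ form a cone. Any cone $(g_j)$ satisfies $g_s\simeq eg_s$, and hence $g_j\simeq\ell_j\,rg_s$. The factorization is unique because $\tilde e$ is monic. This proves (1), which implies (2).

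Now suppose that $J$ has no averaging set. We construct a diagram with no weak limit.

\emph{Step 1: countable pieces.} For each weakly initial $s$ and each finite nonempty $L\subseteq\End(s)$, choose a representation showing that $L$ is not an averaging set. Let $\pi$ be their direct sum. Let $U$ be the disjoint union of $\N$, the objects and morphisms of $J$, and the spaces $K_j$. Choose a closure rule such that every closed $z$ has the following properties.
\begin{itemize}
\item Its objects and morphisms form a nonempty subcategory $J_z$.
\item Its set of vectors is stable under $\pi(w)$ and $\pi(w)^*$ for $w$ in $J_z$.
\item If $s\in z$ is not weakly initial in $J$, then $z$ contains an object $j\not\ge s$.
\item If $s\in z$ is weakly initial and $L\subseteq\End(s)\cap z$ is finite and nonempty, then $z$ contains parallel $u,v$ and a vector $\xi$ with $\pi(u)\pi(L)\xi\ne\pi(v)\pi(L)\xi$.
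\end{itemize}
Form the corresponding space $\Omega$. Let $\pi^z$ be the representation of $J_z$ on the closed spans of the sets $z\cap K_j$.

\emph{Step 2: reading a morphism from a sample.} Let $\Gamma_j=G_j^\N$, with measure $\gamma_j$, be the diagram formed by independent copies $(y_n)$ of the Gaussian diagram of $\pi$. A \emph{base point} for $z$ is a pair $(s,x)$, where $s$ is an object of $J_z$ and $x=(x_n(\xi))_{n\in\N,\,\xi\in z\cap K_s}$ is a real array with $\sup_p\frac1p\sum_{n<p}x_n(\xi)^2<\infty$ for each $\xi$. For $A\in\pi^z(J_z(s,j))$ put
\[
E(x,A)=\Big\{y\in\Gamma_j:\ \lim_{p\to\infty}\frac1p\sum_{n<p}x_n(\xi)\,y_n(\zeta)=\langle A\xi,\zeta\rangle\ \text{ for all }\xi\in z\cap K_s,\ \zeta\in z\cap K_j\Big\}.
\]
These sets are measurable, depend only on coordinates from $z$, and are disjoint for distinct $A$. They have two further properties.
\begin{enumerate}
\item[(a)] For $j\in z$ and $\gamma_j$-almost all $y$, the pair $(j,y|_z)$ is a base point and $y\in E(y|_z,\id)$.
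\item[(b)] For $w:i\to j$ in $J_z$ and \emph{every} $y\in E(x,A)\subseteq\Gamma_i$, we have $\Gamma(w)_y\big(E(x,\pi^z(w)A)\big)=1$.
\end{enumerate}
Property (a) is the strong law of large numbers. For (b), the first term of \eqref{gauss} contributes the limit $\langle A\xi,\pi(w)^*\zeta\rangle$. The noise contributes a centered Gaussian variable of variance $O(1/p)$, which tends to zero almost surely by the Borel--Cantelli lemma.

\emph{Step 3: the diagram.} Each closed $z$ has at least one and at most continuum many base points. Choose a map $\beta_z$ from $[0,1]$ to the set of base points, all of whose fibers are thick. Define $X_j\subseteq\Omega\times[0,1]\times\Gamma_j$ to consist of the triples $(\omega,\tau,y)$ such that, with $z=z(\omega)$ and $(s,x)=\beta_z(\tau)$,
\[
j\in z\qquad\text{and}\qquad y\in E(x,A)\text{ for some }A\in\pi^z(J_z(s,j)).
\]
If $j\in z=z(\omega)$, then $\delta_\omega\otimes\Leb\otimes\gamma_j$ lives on $X_j$. Indeed, let $W\subseteq[0,1]\times\Gamma_j$ have positive measure. By Fubini's theorem, $W$ has a section of positive measure at some $y$ as in (a). That section contains a $\tau$ with $\beta_z(\tau)=(j,y|_z)$, and then $(\omega,\tau,y)\in X_j$.

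Hence $X_j$ is thick, and $\omega\mapsto\delta_\omega\otimes\Leb\otimes\gamma_j$ defines a morphism $a_j:\Omega\to X_j$. For $w:i\to j$, apply (b) outside the null set $\{\omega_w=0\}$. It shows that $\id\otimes\id\otimes\Gamma(w)$ restricts to a morphism $X_i\to X_j$. We obtain a diagram $D$ with a cone $(a_j)$.

\emph{Step 4: a weak limit determines $\tau$.} Suppose that $(C,\ell_j)$ is a weak limit of $D$. Let $\phi:[0,1]\to\{\pm1\}$ be Borel and not almost surely constant, and regard it as a function on each $X_j$. Conditioning on the value of $\phi$ gives a cone from the two-point space carrying the law of $\phi$. Let $b$ factor this cone through $C$. Then $T_bT_{\ell_j}\phi=\sigma$. By Lemma~\ref{sharp}, $T_{\ell_j}\phi$ is $\pm1$-valued and equals $T_b^*\sigma$, whatever $j$ is. So there is one measurable $\tau:C\to[0,1]$ such that, for each $j$, the $[0,1]$-marginal of $(\ell_j)_c$ is $\delta_{\tau(c)}$ for almost all $c$.

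\emph{Step 5: passing to a single point.} Let $\nu_{j,c}$ be the $\Gamma_j$-marginal of $(\ell_j)_c$. For $w:i\to j$ and finite $F\subseteq K_j$, the measures $\Gamma(w)\nu_{i,c}$ and $\nu_{j,c}$ have the same marginal on $\R^{F\times\N}$ for almost all $c$. Let $k:\Omega\to C$ factor the cone $(a_j)$. The $\Omega$-marginal of each $\ell_j$ is then a left inverse of $k$. Lemma~\ref{localization} gives $\omega$ and $c$ such that, with $z=z(\omega)$:
\begin{itemize}
\item for all objects $j$ of $J_z$, the measure $(\ell_j)_c$ is concentrated on the fiber over $(\omega,\tau(c))$;
\item for all $w:i\to j$ in $J_z$, the measures $\Gamma(w)\nu_{i,c}$ and $\nu_{j,c}$ agree on the coordinates from $z$.
\end{itemize}
Let $(s,x)=\beta_z(\tau(c))$. By the first property and the definition of $X_j$, the numbers $\eta_j(A)=\nu_{j,c}(E(x,A))$ form a probability distribution on $\pi^z(J_z(s,j))$. In particular this set is nonempty for each $j\in z$. So $s$ is weakly initial in $J_z$, and therefore in $J$. By the second property and (b), Lemma~\ref{atoms} applies to $\pi^z$. Its conclusion contradicts the last condition of Step~1.
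\end{proof}

\subsection{When limits and colimits agree}

\begin{theorem}\label{ambi}
Every diagram $J\to\PSB$ has a limit and a colimit which are isomorphic if and only if $J$ is strongly connected. In $\PSS$, the same holds if and only if $J$ is strongly connected and has an averaging set. In both cases, the composite $\lim D\to X_j\to\operatorname{colim}D$ is then an isomorphism.
\end{theorem}
\begin{proof}
Let $J$ be strongly connected, let $D$ be a diagram in $\PSB$, and fix an object $t$. By Lemma~\ref{fixed} and Theorem~\ref{colim}, $r:X_t\to(X_t)_\inv$ is a leg of a colimit, which we may take to be standard Borel by Theorem~\ref{source}. The same applies to the diagram $D^\dag$ on $J^\op$, and this diagram has the same invariant sets by \eqref{isom}. Thus $r^\dag$ is a leg of a limit of $D$, and $rr^\dag\simeq\id$. In $\PSS$, with an averaging set in $\End(s)$, take $t=s$ and use $r\tilde e\simeq\id$ from the proof of Theorem~\ref{lim}. Since $J$ is connected, the composite does not depend on $j$.

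Conversely, suppose that limits and colimits exist and agree, but that $a\not\le b$. Consider $S_V$ for $V=\{j\ge a\}$. By Lemma~\ref{directed} there is $c\ge a,b$. In any cone, the leg at $c$ factors through the one-point space at $b$. All the legs over $V$ are equal, so each space admits exactly one cone, and the limit is a point. The colimit is not a point, since it represents the nonconstant harmonic family given by $\sigma$ on $V$ and zero elsewhere. Hence $J$ is strongly connected. In $\PSS$ it also has an averaging set, by Theorem~\ref{lim}.
\end{proof}

\subsection{Further colimits of standard Borel spaces}

The obstruction of Lemma~\ref{top} disappears in $\PSB$, where a colimit may be reached only asymptotically.

A \emph{height} on $J$ is a monotone function $F$ from its objects to $[0,1]$. For an object $a$, form the undirected graph whose vertices are the morphisms out of $a$, with an edge of length $F(j)-F(i)$ between $u:a\to i$ and $wu$ for each $w:i\to j$. Let $d_F$ be its path pseudometric.

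\begin{definition}
$J$ is \emph{asymptotically filtered} if it is directed and $\inf_{w,w'}d_F(wu,w'v)=0$ for every height $F$ and all morphisms $u,v$ with a common domain.
\end{definition}

Strongly connected categories are examples, since their heights are constant. So are filtered categories, and more generally directed categories in which every span can be completed to a commutative square.

\begin{theorem}\label{asymp}
Let $J$ be asymptotically filtered. Then $\PSB$ has all colimits of shape $J$, or equivalently all limits of shape $J^\op$, if and only if every $\omega_1$-indexed family of objects of $J$ has an uncountable subfamily with an upper bound. In particular this holds if $J$ has countably many objects.
\end{theorem}

The main step extends the construction behind Krickeberg's decomposition of martingales \cite{krickeberg}.

\begin{lemma}\label{majorant}
Let $J$ be asymptotically filtered, and let $h$ be a harmonic family on a $J$-diagram. There is a least harmonic family $\hat h$ with $\hat h_j\ge|h_j|$ for all $j$, and its mean is $\sup_j\|h_j\|_1$.
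\end{lemma}
\begin{proof}
We may assume $|h_j|\le1$. Then $F(j)=\|h_j\|_1$ is a height. Let $F^*$ be its supremum. For $u:a\to i$ put $q^u=T_u|h_i|$. For $w:i\to j$ we have $q^{wu}\ge q^u$, and so $\|q^{wu}-q^u\|_1=F(j)-F(i)$. Thus $u\mapsto q^u$ is $1$-Lipschitz for $d_F$. For $u:a\to i$ and $v:a\to i'$, the hypothesis now gives
\[
\|q^u-q^v\|_1\le(F^*-F(i))+(F^*-F(i')).
\]
By directedness there are $u_n:a\to i_n$ with $F(i_n)\to F^*$. The $q^{u_n}$ converge in $L^1$ to a function $\hat h_a\ge|h_a|$ of mean $F^*$, which does not depend on the sequence. For $w:a'\to a$ we get $T_w\hat h_a=\lim_n q^{u_nw}=\hat h_{a'}$. Finally, a harmonic majorant $g$ satisfies $g_a=T_{u_n}g_{i_n}\ge q^{u_n}$, so $g\ge\hat h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymp}]
By the lemma, the harmonic families on $D$ form a vector lattice $H$, and $\|h\|=\sup_j\|h_j\|_1$ is a lattice norm which is additive on positive elements. The completion is an abstract $L$-space with weak unit $1$. By Kakutani's theorem \cite{kakutani} it is isometrically lattice isomorphic to $L^1(C)$ for a probability space $C$, with $1$ corresponding to $1$. The order interval $[-1,1]$ of $H$ is complete, and by truncation it is dense in that of $L^1(C)$. Hence $H=L^\infty(C)$, and the evaluations $R_j:h\mapsto h_j$ are Markov operators.

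Assume the condition on families of objects, and suppose that $L^1(C)$ is not separable. Then for some $\delta>0$ there are $\pm1$-valued functions $\phi_\alpha$, $\alpha<\omega_1$, at mutual distance greater than $3\delta$. Choose $j_\alpha$ with $\|R_{j_\alpha}\phi_\alpha\|_1>1-\delta$, and an upper bound $j$ of $j_\alpha$ for uncountably many $\alpha$. For those $\alpha$,
\[
\|\phi_\alpha-R_j^*\operatorname{sign}(R_j\phi_\alpha)\|_1=1-\|R_j\phi_\alpha\|_1<\delta .
\]
This is impossible, since $R_j^*L^1(X_j)$ is separable. So $L^1(C)$ is separable, and $C$ can be chosen standard Borel. A cocone into a standard Borel space $Y$ is precisely a Markov operator $L^\infty(Y)\to H$, that is, a morphism $C\to Y$. Thus $C$ is the colimit.

Conversely, suppose that $(j_\alpha)_{\alpha<\omega_1}$ is such that each $W_j=\{\alpha:j_\alpha\le j\}$ is countable. Let $X_j=\{\pm1\}^{W_j}$, with kernels appending independent fair signs. The $\alpha$-th coordinate, taken to be zero where it is absent, is a harmonic family. In a colimit, these families would be represented by functions which are orthonormal, by Lemma~\ref{sharp} and directedness. A standard Borel space has no uncountable orthonormal family.
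\end{proof}

\section{Further examples}\label{examples}

\subsection{Finite shapes}

For finite categories the Hilbert spaces can be replaced by finite sets.

\begin{proposition}\label{finite}
Let $J$ be finite, and let $t$ be weakly terminal. Then $t$ fails to be terminal in mean if and only if there are a functor $\rho$ from $J^\op$ to finite sets and partial injections, an element $\xi\in\rho(t)$ fixed by $\End(t)$, and parallel $u,v$ into $t$, such that $\rho(u)\xi$ is defined and $\rho(v)\xi$ is either undefined or different from it. One can require $|\rho(b)|\le|J(b,t)|$ for all $b$, so the condition is decidable.
\end{proposition}
\begin{proof}
Given $\rho$, use the spaces $\ell^2(\rho(b))$ and the adjoints of the induced partial isometries.

Conversely, let $\pi$ and a fixed $\xi$ witness the failure, and write $\xi^u=\pi(u)^*\xi$. Choose $a$ maximal among the objects for which the vectors $\xi^u$, $u:a\to t$, are not all equal. Let $[a]=\{b:a\le b\le a\}$, and note that $t\notin[a]$ by Lemma~\ref{fixed}. Let $R$ be the largest norm of a vector $\xi^u$ with $u:b\to t$ and $b\in[a]$.

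For $b$ strictly above $a$, let $\rho(b)$ be the singleton $\{\xi^u:u\in J(b,t)\}$. For $b\in[a]$, let $\rho(b)$ consist of those $\xi^u$, $u\in J(b,t)$, which have norm $R$. Otherwise let $\rho(b)$ be empty. For $w:b\to b'$, let $\rho(w)$ be $\pi(w)^*$, restricted to the vectors of $\rho(b')$ that it maps into $\rho(b)$. This is functorial because norms never increase, and each $\rho(w)$ is injective by \eqref{isom}.

Take $u:b\to t$ attaining $R$. If some parallel $v$ has $\xi^v\ne\xi^u$, we are done. If not, all the vectors at $b$ have norm $R$. Precomposing with a morphism $b\to a$ then shows that all the vectors at $a$ have norm $R$, and two of these are different.
\end{proof}

\begin{example}
A parallel pair has no object which is terminal in mean, so coequalizers need not exist. A reflexive pair is strongly connected, so reflexive coequalizers do exist.

Now add to a parallel pair $u_0,u_1:a\to t$ two endomorphisms $e_0,e_1$ of $a$, with $e_ie_j=e_j$ and $u_ie_j=u_j$. In any representation, $\pi(e_0)$ and $\pi(e_1)$ are orthogonal projections with the same range. So they are equal, and $\pi(u_0)=\pi(u_0e_0)=\pi(u_0e_1)=\pi(u_1)$. Every diagram of probability spaces of this shape thus has colimit $X_t$, which is false for diagrams of sets.
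\end{example}

\begin{remark}
The proof of Lemma~\ref{mean} uses only the Gaussian coordinates indexed by the vectors $\pi(u)^*\xi$. If $J$ is countable, they form a diagram of standard Borel spaces. Together with Lemma~\ref{directed}, this shows that Theorem~\ref{colim} holds in $\PSB$ as well, provided that $J$ is finite, or countable with a weakly terminal object.
\end{remark}

\subsection{Ergodic decomposition on arbitrary spaces}

Theorem~\ref{lim} tells us exactly when the standard Borel hypothesis can be removed from the limit statement of Theorem~\ref{source}.

\begin{corollary}
For a monoid $M$, the space $X_\inv$ is a limit for every action of $M$ in $\PSS$ if and only if there is a finite nonempty $L\subseteq M$ with $\pi(m)\pi(L)=\pi(L)$ for all $m$ and all representations $\pi$. Otherwise some action has no weak limit at all. The condition holds if $M$ has a finite nonempty left ideal. For a left cancellative monoid, such as a group, it holds only if $M$ is finite.
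\end{corollary}
\begin{proof}
The first two claims are Theorem~\ref{lim}. For the third, take a representation which distinguishes all the pairs in $M$ that some representation distinguishes. Every representation factors through its image $\bar M$. Let $\Lambda$ be a finite minimal left ideal of $\bar M$, so that $\Lambda A=\Lambda$ for $A\in\Lambda$. Every idempotent of $\Lambda$ is then a right identity of $\Lambda$. Two such idempotents $e,f$ are orthogonal projections with $ef=e$ and $fe=f$, so they are equal. Each element of $\Lambda$ has this idempotent $e$ as a power, so $\Lambda$ is a group. An element $A\in\bar M$ acts on $\Lambda$ as $Ae\in\Lambda$ does, and hence permutes it. Take for $L$ a set of representatives of $\Lambda$.

If $M$ is left cancellative, its regular representation on $\ell^2(M)$ gives $mL=L$ for all $m$. Then $L$ is a finite subsemigroup, so it contains an idempotent, which must be $1$. Hence $M=L$.
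\end{proof}

\subsection{Sifted shapes}

Recall that a nonempty category is \emph{sifted} if, for any two objects, the category of cospans out of them is connected. We have seen that $\PSB$ has reflexive coequalizers and countable filtered colimits. In general categories, reflexive coequalizers and filtered colimits do not guarantee sifted colimits \cite{arv}. We now exhibit such a failure in $\PSB$.

Let $0=a_0<a_1<\cdots$ be real numbers. Let $J_a$ have the natural numbers as objects. For $n\le m$, its morphisms $n\to m$ are the pairs $(\alpha,\theta)$ with $\alpha\in\{0,1\}$, $\theta\in\mathbb Q$ and $|\theta|\le a_m-a_n$. The composite of $(\alpha,\theta)$ followed by $(\alpha',\theta')$ is $(\alpha\alpha',\theta+\alpha\theta')$.

\begin{proposition}
The countable category $J_a$ is sifted. It is asymptotically filtered if and only if $\PSB$ has all colimits of shape $J_a$, and this happens if and only if $a_n\to\infty$.
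\end{proposition}
\begin{proof}
Put $\delta_m=a_{m+1}-a_m$. Postcomposing with $(0,0)$ takes any cospan to one of the form $((0,\theta),(0,\theta'))$, at any sufficiently large vertex $m$. For rational $|\eta|\le\delta_m$ with $|\theta+\eta|$ within the allowed range, there is a zigzag of cospans
\[
((0,\theta),(0,\theta'))_m\leftarrow((1,\theta),(0,\theta'))_m\rightarrow((0,\theta+\eta),(0,\theta'))_{m+1}\leftarrow((0,\theta+\eta),(0,\theta'))_m .
\]
So we can move $\theta$, and likewise $\theta'$, to zero. This shows that $J_a$ is sifted.

Let $F$ be a height. The first components of these zigzags show that, at the vertex $m$,
\[
d_F\big((0,\theta_1),(0,\theta_2)\big)\le2\,\big(1+|\theta_1-\theta_2|/\delta_m\big)\,\big(F(m+1)-F(m)\big).
\]
The increments of $F$ are summable. So if $\sum_m\delta_m=\infty$, the right-hand side has lower limit zero. Then $J_a$ is asymptotically filtered, and Theorem~\ref{asymp} gives the colimits.

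Suppose instead that $a_n\to a_\infty<\infty$, and put $\lambda_n=\exp(a_n-a_\infty)$. Let each $X_n$ be the uniform space $\{\pm1\}^3$, with coordinates $x,y,e$. Let $P_1$ be the identity operator, let $P_0$ average over $e$, and let $N\phi=e\cdot\E[xy\phi]$. For $u=(\alpha,\theta):n\to m$, set $\rho=\lambda_n/\lambda_m$ and
\[
T_u\phi=\rho\,(P_\alpha+\theta N)\phi+(1-\rho)\,\E[\phi].
\]
This operator is unital and preserves integrals. It is positive, because $|N\phi|\le\E[\phi]$ for $\phi\ge0$, and $\rho|\theta|\le\rho\log(1/\rho)\le1-\rho$. The relations $N^2=0$, $P_0N=0$ and $NP_0=N$ give $T_{wu}=T_uT_w$, so we have a diagram.

The families $\lambda_nx$ and $\lambda_ny$ are harmonic. Suppose that $\phi$ and $\psi$ represent them in a colimit, and consider the harmonic family $g_n=T_{r_n}(\phi\psi)$. For $m\ge1$, comparing two morphisms $(1,\theta):0\to m$ gives $Ng_m=0$, that is, $\E[xy\,g_m]=0$. On the other hand, $(1-\epsilon\phi)(1-\epsilon'\psi)\ge0$ for all signs $\epsilon,\epsilon'$. Apply $T_{r_m}$ and evaluate at the points where $(x,y)=(\epsilon,\epsilon')$. We find $xy\,g_m\ge2\lambda_m-1$ everywhere, and this is positive for large $m$. So there is no colimit, and by Theorem~\ref{asymp} the category $J_a$ is not asymptotically filtered.
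\end{proof}

\end{document}
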